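\documentclass[11pt]{amsart}
\usepackage[unicode]{hyperref}
\usepackage{a4,mathrsfs,amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{questions}[subsubsection]{Questions}

\def\str{{\sf str}}
\def\repf{{\sf Rep}_{\rm f}}
\def\Spec{{\sf Spec}\,}
\def\O{\mathcal O}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Gm{\mathbb G_m}
\def\sC{{}^*\mathbb C}
\def\dR{{\rm dR}}

\begin{document}
\title[Base change over Dedekind rings]{Base change for the differential fundamental group over Dedekind rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth scheme over a Dedekind ring containing $\Q$. We prove that the relative differential fundamental group scheme of $X$ specializes, at every closed point with proper fiber, to the differential fundamental group of that fiber. If $X$ is proper, every coherent relative connection is a quotient of a locally free one, so these connections form a Tannakian category. This answers a question of Duong and Hai. The proof rests on a strong approximation theorem for flat connections, which we obtain from nonabelian Hodge theory. We also determine when base change holds at the generic point, and show that it can fail at closed points for non-proper fibers, over $\Z[1/N]$, and in positive characteristic.
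\end{abstract}

\maketitle
\parskip5pt

\section*{Introduction}

The vector bundles with integrable connection on a smooth pointed variety in characteristic zero are the representations of an affine group scheme, its differential fundamental group. For a proper complex variety this is the pro-algebraic completion of the topological fundamental group. One would like to know whether these group schemes fit together into a flat family when the variety moves in an algebraic family.

Let $X$ be smooth over $S=\Spec R$, where $R$ is a Dedekind ring, with geometrically connected fibers and a section. Building on the work of Saavedra \cite{SR} and dos Santos \cite{dS2}, Duong and Hai \cite{DH} constructed a candidate for such a family. It is a flat affine group scheme $\pi(X/S)$, whose representations on finite projective modules are the stratified bundles on $X/S$. For each closed point $s$ there is a surjection
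\begin{equation}\label{eq.bc}
\pi(X_s)\longrightarrow \pi(X/S)_s .
\end{equation}
They left open whether every coherent stratified sheaf is a quotient of a stratified bundle \cite[5.1.4, 5.1.7]{DH}. This is the condition for the category $\str(X/S)$ of all such sheaves to be Tannakian. For sheaves on $X_s$, it is the condition for \eqref{eq.bc} to be an isomorphism.

For formal schemes over $k[[t]]$ the answer is positive \cite[5.2.2]{DH}, because a stratified bundle extends canonically to infinitesimal thickenings. Hai and dos Santos have since studied complete base rings in detail \cite{HdS1,HdS2}. Over a global base there is a different problem. Artin approximation extends a connection on a proper fiber to an \'etale neighborhood of $s$, but the result has poles along other fibers, and these have to be removed. In other words, one needs an integral point, with a prescribed jet at $s$, on a moduli space of connections which is in general singular and neither affine nor proper.

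We solve this problem for every Dedekind ring $R$ containing $\Q$. The main result, Theorem \ref{th.main}, has two parts:
\begin{itemize}
\item[-] \emph{If $X_s$ is proper, then \eqref{eq.bc} is an isomorphism.}
\item[-] \emph{If $X$ is proper over $S$, then $\str(X/S)$ is Tannakian, and is equivalent to the category of representations of $\pi(X/S)$ on finite $R$-modules.}
\end{itemize}
In the first statement the other closed fibers need not be proper, so the family may degenerate away from $s$.

Section \ref{S1} recalls the relative fundamental group and discusses good reduction of connections.

In Section \ref{S2} we prove a criterion for good reduction: a family of connections which contains a variation of Hodge structure under every complex embedding contains, for any given place, a connection with good reduction there (Theorem \ref{th.hodge}). The estimate behind it starts from the Schwarz lemma, as does Deligne's finiteness theorem \cite{De}. For bounds of a related kind on scalar Picard--Fuchs equations, obtained by other means, see \cite{BNY}.

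In Section \ref{S3} we join any point of the de Rham moduli space to a variation of Hodge structure by an affine line, and we construct these lines in a family over the field of definition (Proposition \ref{pr.lines}). The input is Simpson's theorem that the moduli space of $\lambda$-connections is formally a product \cite{Si3}. The closest earlier statements concern curves and connections with stable limiting Higgs bundle, where the connections with a given limit form an affine space \cite{Si4,CW}.

In Section \ref{S4} we apply the Chinese remainder theorem along these lines. This gives a strong approximation theorem for connections (Theorem \ref{th.approx}) and then the main result. We also show that base change holds at the generic point exactly when all semisimple connections on the geometric generic fiber are rigid (Theorem \ref{th.generic}).

Section \ref{S5} shows that neither properness nor the hypothesis $R\supset\Q$ can be omitted. For instance, \eqref{eq.bc} is never an isomorphism for an elliptic curve over $\Z[1/N]$. We do not settle the case of a complete discrete valuation ring of mixed characteristic.

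\section{Preliminaries}\label{S1}

Throughout, $R$ is a Dedekind ring which is not a field, $K$ is its fraction field and $S=\Spec R$. For a finite extension $K'/K$ we write $R'$ for the integral closure of $R$ in $K'$. The scheme $X$ is smooth, separated and of finite type over $S$, with non-empty geometrically connected fibers. Fundamental groups are based at a fixed section of $X/S$. \emph{From \ref{s.crystal} to the end of Section \ref{S4} we assume that $R\supset\Q$.}

\subsection{Stratified sheaves}

\subsubsection{}\label{s.DH}
A stratified sheaf is a module over the ring of differential operators of $X/S$ which is coherent over $\O_X$. It is a stratified bundle if it is locally free. Over a $\Q$-algebra a stratification is an integrable connection, and over a field of characteristic zero we speak of flat bundles. Let $\mathcal C(X/S)\subset\str(X/S)$ consist of the quotients of stratified bundles. We use the following facts from \cite[1.3, 5.1]{DH}.
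\begin{itemize}
\item[(i)] A stratified sheaf without $R$-torsion is a bundle. Hence $\mathcal C(X/S)$ is closed under subquotients.
\item[(ii)] The fiber functor is an equivalence $\mathcal C(X/S)\simeq\repf(\pi(X/S))$.
\item[(iii)] For a closed point $s$, the finite dimensional representations of $\pi(X/S)_s$ are the stratified bundles on $X_s$ which belong to $\mathcal C(X/S)$. Those of $\pi(X/S)_K$ are the stratified bundles on $X_K$ which extend to $X$.
\end{itemize}
In particular, \eqref{eq.bc} is an isomorphism if and only if every stratified bundle on $X_s$ belongs to $\mathcal C(X/S)$.

\begin{lemma}\label{l.torsion}
If all $R$-torsion stratified sheaves belong to $\mathcal C(X/S)$, then $\mathcal C(X/S)=\str(X/S)$.
\end{lemma}
\begin{proof}
Let $a\ne0$ kill the torsion subsheaf $E_{\rm tor}$ of a stratified sheaf $E$. Then $aE\cap E_{\rm tor}=0$, so $E$ embeds in $E/aE\oplus E/E_{\rm tor}$.
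\end{proof}

\subsubsection{}\label{s.crystal}
Identify the completion of $R$ at a closed point $s$ with $k[[\varpi]]$, and put $R_n=k[\varpi]/(\varpi^n)$. The schemes $X\otimes_RR_n$ and $X_s\otimes_kR_n$ are locally isomorphic liftings of $X_s$. Any two local isomorphisms are infinitesimally close, so a stratification identifies the corresponding pull-backs, cf. \cite[\S2]{BO}. This gives equivalences
\begin{equation}\label{eq.crystal}
\str(X\otimes R_n/R_n)\simeq\{\text{flat bundles on $X_s/k$ with an action of }R_n\},
\end{equation}
compatible with change of $n$ and with restriction to open subsets. An object of the form $W\otimes_kR_n$ corresponds to a locally free sheaf.

A horizontal rational section of a flat bundle has no poles. By \eqref{eq.crystal}, an isomorphism between stratified sheaves on $X\otimes R_n$ which is defined on a dense open subset therefore extends everywhere.

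\subsection{Good reduction}

\subsubsection{}\label{s.chart}
Let $O\supset\Q$ be a discrete valuation ring. A \emph{chart} over $O$ is a smooth affine $O$-scheme $U$ with non-empty geometrically integral fibers and \'etale coordinates $x_1,\dots,x_d$. The $O$-module $\O(U)$ is projective \cite[I.3.3.1]{RG}, hence free.

Let $F$ be a valued field extending the fraction field of $O$, with valuation ring $O_F$. Taking the least valuation of the coefficients in a basis of $\O(U)$ defines a valuation on the function field $F(U)$, the Gauss valuation. Its ring $\mathscr O_F$ is stable under the derivations $\partial_i=\partial/\partial x_i$. Every non-zero $h\in F(U)$ can be written as
\begin{equation}\label{eq.gauss}
h=c\,p/q,\qquad c\in F^\times,\quad p,q\in\O(U)\otimes_OO_F,
\end{equation}
where the reductions $\bar p,\bar q$ are non-zero. Then $h\in\mathscr O_F$ if and only if $c\in O_F$.

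\begin{definition}
A flat bundle on $U_F$ has \emph{good reduction} if its generic stalk contains an $\mathscr O_F$-lattice stable under all the operators $\nabla_i=\nabla(\partial_i)$. Here a lattice is the span of a basis.
\end{definition}

\subsubsection{}\label{s.good}
By a \emph{place} we mean a valuation of an algebraic extension of $K$ lying over a closed point $v\in S$. Good reduction at a place is defined by choosing an open chart $U\subset X\otimes\O_{S,v}$. For $F/K$ finite, $\mathscr O_F$ is the local ring of $X\otimes O_F$ at the generic point of the closed fiber, so the choice of $U$ does not matter.

By taking intersections and images of lattices, one sees that good reduction at a place is unaffected by algebraic extension of $F$ and passes to subquotients. It also passes to extensions, by rescaling the lattice of the subobject. Hence it depends only on the semisimplification.

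\begin{lemma}\label{l.extend}
A flat bundle $V$ on $X_K$ extends to a stratified bundle on $X$ if and only if it has good reduction at all closed points of $S$. In that case the extension can be chosen to induce prescribed stable lattices at finitely many of them.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, extend $V$ over a dense open subset $S^\circ\subset S$ avoiding the prescribed points, and let $j:X_{S^\circ}\to X$ be the inclusion. Choose a stable lattice $L_v$ for each $v\notin S^\circ$. The sections of $j_*V$ whose generic germ lies in every $L_v$ form a quasi-coherent sheaf, stable under the connection. Locally on $X$, embed $V$ in a free module over $X_{S^\circ}$. Our sections then have poles of bounded order along the $X_v$, so this sheaf is coherent. It is a bundle by \ref{s.DH}(i).
\end{proof}

\begin{lemma}\label{l.open}
Let $\mathcal V$ be a family of flat bundles on $U_F$, parametrized by an $F$-scheme $T$ of finite type. Fix $t\in T(F)$ and a basis of the generic stalk of $\mathcal V_t$. For $t'$ near $t$ in the valuation topology, the generic stalk of $\mathcal V_{t'}$ has a basis whose connection matrices tend to those of $\mathcal V_t$ as $t'\to t$. In particular, good reduction is an open condition on $T(F)$.
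\end{lemma}
\begin{proof}
Extend the basis to a neighborhood of the generic point of $U_F\times\{t\}$ in $U_F\times T$. We may take $T$ affine. The entries of the connection matrices have the form $P/Q$ with $P,Q\in\O(U_F)\otimes\O(T)$ and $Q(t)\ne0$. The function $t'\mapsto P(t')/Q(t')$ is continuous at $t$ for the Gauss valuation.
\end{proof}

\section{Variations of Hodge structure and good reduction}\label{S2}

By a \emph{variation} we mean a polarized complex variation of Hodge structure, regarded as a holomorphic flat bundle.

\subsection{A compactness lemma}

\subsubsection{}\label{s.schwarz}
Let $h$ be the Hodge metric and $\theta$ the Higgs field of a variation on a Riemann surface. The flat connection differs from a unitary one by $\theta+\theta^*$, and the Chern curvature of $h$ on the holomorphic flat bundle is $-2[\theta,\theta^*]$. If the surface is hyperbolic, the Schwarz lemma for period maps bounds the norm of $\theta$ in the Poincar\'e metric by a constant depending only on the rank; see \cite{SS}.

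\begin{lemma}\label{l.normal}
Let $\Delta$ be a disc. For each $n$, let $C_n$ be a compact connected Riemann surface containing $\Delta$ as an open subset, $W_n$ a variation of rank $\rho$ on $C_n$, and $w_n\neq0$ a meromorphic section of $W_n$ which is holomorphic on $\Delta$. Assume that the genus of $C_n$ and the degree of the polar divisor of $w_n$ are bounded. Regard $w_n$ as a map $\Delta\to\C^\rho$ by means of a flat frame which is orthonormal at the center.

Then there are $c_n\in\C^\times$ such that the maps $c_nw_n$ are locally uniformly bounded and no subsequence of them tends to zero.
\end{lemma}
\begin{proof}
All constants below are independent of $n$. Put $u_n=\log|w_n|_h$. Remove from $C_n$ three points outside $\Delta$. The resulting hyperbolic surface has bounded area, so by \ref{s.schwarz} the curvature of $h$ is bounded in $L^1$. By the Poincar\'e--Lelong formula, the negative part of the measure $dd^cu_n$ has bounded mass. Since its total mass is zero, its total variation is bounded.

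Let $Q\subset\Delta$ be compact, and let $\varphi$ be a smooth real $2$-form with support in $Q$ and integral zero. We claim that
\begin{equation}\label{eq.test}
\Big|\int u_n\varphi\Big|\le c_Q\sup|\varphi| .
\end{equation}
Solve $dd^cg_n=\varphi$ on $C_n$, with $g_n$ of Euclidean mean zero on $\Delta$. The Dirichlet integral is conformally invariant, so Poincar\'e's inequality on $\Delta$ gives
\[
\|dg_n\|^2_{L^2(C_n)}\le c\sup|\varphi|\,\|g_n\|_{L^2(\Delta)}\le c'\sup|\varphi|\,\|dg_n\|_{L^2(C_n)} .
\]
Thus $\|g_n\|_{L^2(\Delta)}$ is at most a constant times $\sup|\varphi|$. By the interior estimate for the Laplacian, so is $\sup_Q|g_n|$. By the maximum principle the same bound holds on all of $C_n$. Now \eqref{eq.test} follows from $\int u_n\varphi=\int g_n\,dd^cu_n$.

By \ref{s.schwarz} applied to $\Delta$, the Hodge norm and the Euclidean norm $\|\cdot\|$ of the flat frame are uniformly comparable on $Q$. Hence \eqref{eq.test} also holds for the subharmonic functions $v_n=\log\|c_nw_n\|$, for any choice of the $c_n$. For $x\in\Delta$, let $\varphi_x$ be a non-negative form of mass one with small support, radially symmetric about $x$. Fix $x_0$ and choose $c_n$ such that $\int v_n\varphi_{x_0}=0$. Then
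\[
v_n(x)\le\int v_n\varphi_x=\int v_n(\varphi_x-\varphi_{x_0})
\]
is bounded above, locally uniformly in $x$. The normalization prevents any subsequence of $c_nw_n$ from tending to zero.
\end{proof}

\subsection{Families containing variations}

Let $U$ be a chart over $\O_{S,v}$, and let $Y$ be a smooth projective $K$-variety containing $U_K$ as a dense open subset. Suppose that $Y$ is defined over a finitely generated subfield $K_0\subset K$.

\begin{theorem}\label{th.hodge}
Let $\mathcal V$ be a family of flat bundles on $Y$, defined over $K_0$ and parametrized by a $K_0$-scheme $T$ of finite type. Assume that for every embedding $\sigma:K_0\to\C$ there is $t\in T_\sigma(\C)$ such that $\mathcal V_t$ underlies a variation on $Y_\sigma$. Then, for every place of $\overline K$ over $v$, there is $t\in T(\overline K)$ such that $\mathcal V_t$ has good reduction at that place.
\end{theorem}

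\begin{proof}
The hypothesis is preserved when $K_0$ is enlarged. So we may assume that $K_0$ contains a uniformizer at $v$, that $U$ comes from a chart over $O_0=K_0\cap\O_{S,v}$, again denoted $U$, and that $U_K\subset Y$ is defined over $K_0$.

\emph{Step 1. Approximating the valuation by complex embeddings.}
Embed the countable residue field of $O_0$ in $\C$, and write $f\mapsto\bar f$ for the resulting map $O_0\to\C$. Enumerate $O_0$ as $f_1,f_2,\dots$. By Baire's theorem, the injective homomorphisms are dense among the complex points of the integral $\Q$-scheme $\Spec\Q[f_1,\dots,f_n]$. Hence there are embeddings $\sigma_n:K_0\to\C$ with $|\sigma_n(f_j)-\bar f_j|<1/n$ for $j\le n$. Thus $\sigma_n(f)\to\bar f$ for all $f\in O_0$.

Fix a non-principal ultrafilter on $\mathbb N$. From now on, limits and the words ``almost all'' refer to it. The ultrapower $\sC$ is an algebraically closed valued field, whose valuation ring consists of the classes of bounded sequences. The $\sigma_n$ define an embedding of valued fields $K_0\to\sC$.

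Choose $t_n\in T_{\sigma_n}(\C)$ such that $V_n=\mathcal V_{t_n}$ underlies a variation on $Y_n=Y_{\sigma_n}$. These points define $t\in T(\sC)$. Put $V=\mathcal V_t$. A function or section over $\sC$ is defined over a finitely generated subring. It is therefore represented by functions or sections over $\C$ for almost all $n$, which we indicate by a subscript $n$.

The chart $U$ descends to a finitely generated subring of $O_0$. Apply the implicit function theorem near a complex point of its closed fiber. We get a polydisc $P$ in the coordinates $x_1,\dots,x_d$, which is embedded in this fiber and in $U_{\sigma_n}(\C)$ for large $n$, and the latter embeddings converge to the former. With the notation \eqref{eq.gauss} for $F=\sC$, we then have $p_n\to\bar p$ and $q_n\to\bar q$ locally uniformly on $P$. Consequently, if $x\in P$ and $\bar p(x)\bar q(x)\ne0$, then
\begin{equation}\label{eq.bounded}
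h\in\mathscr O_{\sC}\iff\lim|h_n(x)|<\infty .
\end{equation}

\emph{Step 2. Each $\nabla_i$ preserves a lattice in $V$.}
Fix $i$ and a non-zero section $e$ of $V$ over $U_{\sC}$. Put
\[
w_j=e\wedge\nabla_ie\wedge\dots\wedge\nabla_i^{j-1}e ,
\]
and let $m$ be maximal with $w_m\neq0$. There is a relation
\[
\nabla_i^me+\sum_{j<m}a_j\nabla_i^je=0,\qquad a_j\in\sC(U).
\]
We will show that all $a_j$ lie in $\mathscr O_{\sC}$. Then the $\mathscr O_{\sC}$-span of $e,\dots,\nabla_i^{m-1}e$ is $\nabla_i$-stable. Summing these spans over a generic basis of sections $e$ gives the required lattice, since finitely generated torsion-free modules over a valuation ring are free.

For $1\le j\le m$, choose a linear form $\ell_j$ on $\bigwedge^jV$ over $U_{\sC}$ with $\ell_j(w_j)\ne0$. Write the $\ell_j(w_j)$ and the non-zero $a_j$ in the form \eqref{eq.gauss}. Choose a disc $\Delta\subset P$, parallel to the $x_i$-axis, on which none of the resulting functions $\bar p,\bar q$ vanishes identically. Then $w_{j,n}|_\Delta\neq0$ for almost all $n$.

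Let $C_n$ be the normalization of the Zariski closure of $\Delta$ in $Y_n$. It is the smooth completion of a component of a geometric fiber of the fixed morphism $(x_k)_{k\ne i}:U_{K_0}\to\A^{d-1}$. So its genus and its degree in $Y_n$ are bounded. The complement of the affine open subset $U_K$ of $Y$ is a divisor $H$, and $w_j$ is a global section of $(\bigwedge^jV)(lH)$ for some $l$. Hence the polar divisor of $w_{j,n}$ on $C_n$ has bounded degree.

Trivialize $V_n$ on $\Delta$ by a flat frame, orthonormal at the center, and let $r$ be its rank. By Lemma \ref{l.normal}, applied to $\bigwedge^jV_n$, there are constants $c_{j,n}$ such that $c_{j,n}w_{j,n}$ converges to a non-zero holomorphic map $\Delta\to\bigwedge^j\C^r$. Make a general linear change of coordinates in $\C^r$, the same for all $n$. Then for each $j\le m$ the coordinate of index $(1,\dots,j)$ of this limit is not identically zero. The same coordinate of $w_{j,n}$ is the Wronskian $W_{j,n}$ of the first $j$ coordinates of $e_n$. It follows that the logarithmic derivatives $W_{j,n}'/W_{j,n}$ converge locally uniformly outside a discrete subset of $\Delta$.

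The first $m$ coordinates of $e_n$ are linearly independent solutions of the operator $\partial_i^m+\sum a_{j,n}\partial_i^j$ on $\Delta$. The classical factorization of Frobenius gives
\[
\partial_i^m+\sum_{j<m}a_{j,n}\partial_i^j=(\partial_i-b_{m,n})\cdots(\partial_i-b_{1,n}),\qquad
b_{j,n}=\frac{W'_{j,n}}{W_{j,n}}-\frac{W'_{j-1,n}}{W_{j-1,n}},
\]
with $W_{0,n}=1$. Hence the $a_{j,n}$ converge outside a discrete subset of $\Delta$. By \eqref{eq.bounded}, $a_j\in\mathscr O_{\sC}$.

\emph{Step 3. Descent to $\overline K$.}
We have found $t\in T(\sC)$ and, for each $i$, a generic basis of $\mathcal V_t$ in which $\nabla_i$ has an integral matrix. Choose a trivialization of $\mathcal V$, defined over $K_0$, near the image of the generic point of $U_{\sC}$ in $U_{K_0}\times T$. Our bases differ from it by matrices whose entries are ratios of linear combinations of finitely many basis elements of $\O(U)$. Regard $t$ and the coefficients of these combinations as unknowns. That the trivialization and the matrices are generically defined, that the matrices are invertible, and that the new connection matrices are integral, are first order conditions in the language of valued fields, with parameters in $K_0$.

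Algebraically closed non-trivially valued fields admit elimination of quantifiers \cite{Ro}. So these conditions also have a solution in $\overline K$, hence in a finite extension $F$ of $K$. We obtain $t\in T(F)$ such that each $\nabla_i$ preserves some $\mathscr O_F$-lattice $L_i$ in $\mathcal V_t$.

Finally, suppose that $L$ is a lattice stable under $\nabla_1,\dots,\nabla_{i-1}$. The span of all $\nabla_i^kL$ lies in a constant multiple of $L_i$. As $\mathscr O_F$ is a discrete valuation ring, this span is a lattice. It is stable under $\nabla_1,\dots,\nabla_i$ because these operators commute. By induction $\mathcal V_t$ has good reduction.
\end{proof}

\section{Affine lines in the de Rham moduli space}\label{S3}

In this section $Y$ is a smooth projective geometrically connected variety with a rational point, over a field $k$ which can be embedded in $\C$. We fix $r$ and put $G={\rm GL}_r$.

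\subsection{The moduli space of $\lambda$-connections}

\subsubsection{}\label{s.simpson}
A $\lambda$-connection is an integrable operator $\nabla:E\to E\otimes\Omega^1_Y$ satisfying $\nabla(fe)=\lambda e\otimes df+f\nabla e$. For $\lambda=0$ it is a Higgs field, and we then require $(E,\nabla)$ to be semistable with vanishing rational Chern classes. We use the following results of Simpson, \cite{Si2} and \cite[\S\S4, 10, 11]{Si3}.
\begin{itemize}
\item[(i)] Bundles of rank $r$ with a $\lambda$-connection and a frame at the base point have a quasi-projective fine moduli scheme $\lambda:N\to\A^1$. The action of $G$ on frames has a good quotient $q:N\to M$. The closed orbits are those of the polystable objects. We denote the fibers over $\lambda=1$ by $N_\dR$ and $M_\dR$. On them $q$ is semisimplification.
\item[(ii)] The group $\Gm$ acts on $N$ and $M$ by $a\cdot(\lambda,\nabla)=(a\lambda,a\nabla)$, and $M$ has a linearized ample line bundle. So every point of $M$ has a $\Gm$-stable affine neighborhood.
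\item[(iii)] For every point $x$ of $M$ the limit $\lim_{a\to0}a\cdot x$ exists.
\end{itemize}
Simpson works over $\C$. His construction by Quot schemes and invariant theory is defined over $k$ and commutes with field extensions, and (iii) can be checked after such an extension.

\subsubsection{}\label{s.product}
Let $k=\C$, and let $z_0\in N$ be a polystable Higgs bundle. By \cite{Si1}, a harmonic metric gives operators $D''=\bar\partial+\theta$ and $D'=\partial+\theta^*$ on its underlying smooth bundle $E$, and $D''+\lambda D'$ defines a polystable $\lambda$-connection for every $\lambda$. Keeping the frame fixed, we get a curve $\tilde s(\lambda)$ in $N$, the preferred section. By the K\"ahler identities, the stabilizer $H\subset G$ of $\tilde s(\lambda)$ does not depend on $\lambda$.

We need Simpson's product theorem \cite[\S9]{Si3} in the following form.

\begin{lemma}[Simpson]\label{l.product}
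The completion of $N$ at $z_0$ is a product $\mathfrak F\times{\sf Spf}\,\C[[\lambda]]$. In this product, the image of $(g,\lambda)\mapsto g\tilde s(\lambda)$, with $g$ in the formal group $\widehat G$, has the form $\mathfrak F_0\times{\sf Spf}\,\C[[\lambda]]$.
\end{lemma}
\begin{proof}
We recall the argument in order to exhibit the second assertion. Let $\mathcal A^\bullet$ be the graded Lie algebra of smooth forms with values in ${\rm End}(E)$. Let $(\Lambda,\mathfrak m)$ be a local Artinian $\C$-algebra, and let $\lambda\in\mathfrak m$. A deformation of $z_0$ as a framed $\lambda$-connection is given by an element $g\in\widehat G(\Lambda)$ and a Maurer--Cartan element $\eta$ of $(\mathcal A^\bullet\otimes\mathfrak m,D''+\lambda D')$, modulo gauge transformations. The inclusion
\[
(\ker D'\otimes\mathfrak m,\ D'')\longrightarrow(\mathcal A^\bullet\otimes\mathfrak m,\ D''+\lambda D')
\]
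is a quasi-isomorphism on the graded pieces of the $\mathfrak m$-adic filtration, by the principle of two types \cite[\S2]{Si1}. So it induces an equivalence of Maurer--Cartan groupoids \cite{GM}. The left side does not involve $\lambda$, which gives the product. The points $g\tilde s(\lambda)$ are the classes of the pairs $(g,\eta)$ with $\eta=0$.
\end{proof}

\subsection{Contraction to a variation}

\begin{proposition}\label{pr.lines}
Let $z\in N_\dR(k)$. There are a subscheme $Z\subset N_\dR$ containing $z$, a $k$-scheme $\mathcal D$ of finite type, and morphisms
\[
\gamma:\mathcal D\times\Gm\times Z\longrightarrow Z,\qquad c:\mathcal D\longrightarrow M_\dR
\]
with the following properties.
\begin{itemize}
\item[(i)] $\gamma(\delta,1,x)=x$.
\item[(ii)] The morphism $q\circ\gamma$ extends to $\mathcal D\times\A^1\times Z\to M_\dR$, with value $c(\delta)$ at $(\delta,0,x)$.
\item[(iii)] For every embedding $\sigma:k\to\C$ there is $\delta\in\mathcal D_\sigma(\C)$ such that $c(\delta)$ underlies a variation on $Y_\sigma$.
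\end{itemize}
\end{proposition}

\begin{proof}
Let $y=\lim_{a\to0}a\cdot q(z)$, and let $\Spec A\subset N$ be the preimage of a $\Gm$-stable affine neighborhood of $y$. The algebra $A$ is graded, with $\lambda$ of degree one. Let $B$ be the quotient of $A$ by the ideal generated by the $A^G_n$ with $n<0$ and by the elements of $A^G_0$ which vanish at $y$. By the definition of $y$, the point $z$ lies in $\Spec B$. Let $Z\subset\Spec B$ be given by $\lambda=1$.

Since $G$ is reductive, $B^G$ is a finitely generated algebra in degrees $\ge0$, with $B^G_0=k$, and each $G$-isotypic component of $B$ is a finite $B^G$-module. So the graded pieces of an isotypic component are finite dimensional, and vanish in sufficiently negative degrees.

Let $\mathcal D$ be the space of $G$-equivariant derivations $\delta$ of $B$ of degree $-1$ with $\delta\lambda=1$. It is a linear subvariety of a finite dimensional vector space, possibly empty for the moment, and its formation commutes with field extensions. Every $b\in B$ is killed by a power of $\delta$ which does not depend on $\delta$. Hence $\exp(u\delta)$ defines automorphisms $\tau^\delta_u$ of $\Spec B$ and of $\Spec B^G$. They depend algebraically on $(\delta,u)$ and add $u$ to $\lambda$. Put
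\[
\gamma(\delta,a,x)=\tau^\delta_{1-a}(a\cdot x),\qquad c(\delta)=\tau_1^\delta(y).
\]
Property (i) is clear. The action of $\Gm$ on $\Spec B^G$ extends to $\A^1$, with $0$ sending everything to $y$. This gives (ii).

To prove (iii) we may take $k=\C$. Let $z_0$ be a polystable point over $y$, and use the notation of \ref{s.product}. Since $y$ is fixed by $\Gm$, the flat bundle $\tilde s(1)$ underlies a variation \cite[\S4]{Si1}. The preferred section is the Rees construction for its Hodge filtration. Thus $\tilde s$ is algebraic, and $s=q\circ\tilde s$ satisfies $s(a)=a\cdot s(1)$ and $s(0)=y$. In particular $\tilde s$ lies in $\Spec B$.

The map $G/H\times\A^1\to\Spec A$, $(g,\lambda)\mapsto g\tilde s(\lambda)$, is a closed immersion. Indeed, $A\to\O(G/H)[\lambda]$ is surjective modulo every maximal ideal of $\C[\lambda]$, because all the orbits $G\tilde s(\lambda)$ are closed. Each isotypic component of the target is a finite $\C[\lambda]$-module, so Nakayama's lemma applies. Let $I$ be the ideal of the image. This image is the union of the closed orbits over $s(\A^1)$, so $I$ is stable under $G\times\Gm$.

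Consider the module
\[
\Theta=\ker\big({\rm Der}(A)\to{\rm Hom}_A(I,A/I)\big)
\]
of derivations preserving $I$. Its formation commutes with completion at $z_0$. By Lemma \ref{l.product}, the completion contains a derivation sending $\lambda$ to $1$. Hence the $G$-stable ideal $J=\{\delta\lambda:\delta\in\Theta\}$ has no zero on the closed orbit $Gz_0$. Invariants separate disjoint closed $G$-stable subsets, so there is $\delta\in\Theta$ such that $\delta\lambda$ is $G$-invariant with value $1$ at $y$.

Replace $\delta$ by its $G$-invariant component of degree $-1$. It still lies in $\Theta$, and now $\delta\lambda\in A_0^G$ has value $1$ at $y$. As $\delta(A^G_n)\subset A^G_{n-1}$, it descends to $B$ and defines a point of $\mathcal D$. On the curve $s(\A^1)=\Spec(A/I)^G$ it acts as $d/d\lambda$. Therefore $c(\delta)=s(1)$, which underlies a variation.
\end{proof}

\section{The fibers of the relative fundamental group}\label{S4}

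\subsection{Strong approximation for connections}

\begin{theorem}\label{th.approx}
Assume that $R\supset\Q$ and that $X_K$ is proper. Let $V$ be a stratified bundle on $X_{S^\circ}$, where $S^\circ\subset S$ is open and dense. Let $I\subset R$ be a non-zero ideal whose zeros lie in $S^\circ$. Then there are a finite extension $K'/K$ and a stratified bundle $V'$ on the whole of $X_{R'}$, of the same rank as $V$, such that
\[
V'/IV'\simeq(V/IV)\otimes_RR' .
\]
\end{theorem}

\begin{proof}
We may replace $K$ by finite extensions as we go. By Chow's lemma and resolution of singularities there is a birational morphism $Y\to X_K$ with $Y$ smooth and projective. We may assume that $Y$ has a rational point. This morphism is an isomorphism over an open subset whose complement in $X_K$ has codimension at least two, and we take the generic fibers of all charts inside this subset. Any flat bundle on $Y$ agrees there with a flat bundle on $X_K$: its direct image from the open subset is coherent and carries a connection, so is locally free.

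The pull-back of $V$, with any frame, is a point $z\in N_\dR(K)$. Descend $Y$ and $z$ to a finitely generated field $K_0$ and apply Proposition \ref{pr.lines}. By \ref{s.good} it makes sense to say that a point of $M_\dR(\overline K)$ is \emph{good} at a place, meaning that it has good reduction there.

By \ref{pr.lines}(iii), the universal family over $T=\mathcal D\times_{M_\dR}N_\dR$ satisfies the hypothesis of Theorem \ref{th.hodge}. So for each of the finitely many $v\notin S^\circ$ there is $\delta\in\mathcal D(\overline K)$ with $c(\delta)$ good at a chosen place over $v$. Pass to a finite Galois extension over which these points are defined. Their conjugates take care of the other places over $v$. Thus we may assume that for every $v\notin S^\circ$ there is $\delta_v\in\mathcal D(K)$ with $c(\delta_v)$ good at $v$.

For $x\in Z(K)$, let $\Sigma(x)$ be the set of closed points of $S$ at which $x$ is not good. We remove these points one at a time.

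\emph{Claim. If $\Sigma(x)\subset S\smallsetminus S^\circ$ and $v\in\Sigma(x)$, then there is $x'\in Z(K)$ with $\Sigma(x')\subset\Sigma(x)\smallsetminus\{v\}$, as close as we wish to $x$ at the zeros of $I$.}

Put $x(a)=\gamma(\delta_v,a,x)$, and let $\bar x:\A^1_K\to M_\dR$ be the extension of $q(x(a))$. In $N_\dR\times_{M_\dR}\A^1$, the closure of the union of the orbits $Gx(a)$ is irreducible and $G$-stable. Since $q$ is a good quotient, its image in $\A^1$ is closed, hence contains $0$. Choose a curve in this closure which dominates $\A^1$ and meets the fiber over $0$, and let $C$ be its normalization. Then
\[
\widetilde C=\Gm\sqcup C\longrightarrow\A^1
\]
is quasi-finite, flat and surjective, and $\bar x$ lifts to a morphism $\widetilde C\to N_\dR$. We make three observations.

(a) If $a$ is close to $0$ at $v$, then $\bar x(a)$ is good at $v$. Indeed, fix a place of $\overline K$ over $v$. A point of $C(\overline K)$ over $0$ is good, because $\bar x(0)=c(\delta_v)$. By Lemma \ref{l.open} it has a neighborhood of good points, and the map $C(\overline K)\to\overline K$ is open.

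(b) If $u\notin\Sigma(x)$ and $a$ is close to $1$ at $u$, then $x(a)$ is good at $u$. This is Lemma \ref{l.open}.

(c) There is $f\in R\smallsetminus\{0\}$ such that $\bar x(a)$ is good at $u$ whenever $a\in R$ and $f(u)\ne0$. To see this, spread out $\widetilde C$ to a quasi-finite flat cover of $\A^1_{R[1/f]}$. Spread out its family of flat bundles to an open subset $X'\subset X_{R[1/f]}$ which meets all fibers. The point $a$ lifts to the cover over a valuation ring $O'$ of $\overline K$ above $u$. The corresponding flat bundle extends to $X'\otimes O'$, so it is good.

By the Chinese remainder theorem there is a non-zero $a\in R$ which is close to $0$ at $v$, and close to $1$ at the zeros of $I$ and at those zeros of $f$ which are not in $\Sigma(x)$. Then $x'=x(a)$ proves the claim.

Starting from $z$ and iterating, we obtain $x\in Z(K)$ which is good everywhere and as close as we wish to $z$ at each zero $u$ of $I$. Fix a basis of $V$ at the generic point of each such $X_u$. By Lemma \ref{l.open}, the flat bundle of $x$ has a generic basis with the same connection matrices modulo $I$. By Lemma \ref{l.extend} it extends to a stratified bundle $V'$ on $X$, with the lattices spanned by these bases. Then $V'/IV'$ and $V/IV$ are isomorphic at the generic points of the $X_u$. By \ref{s.crystal} they are isomorphic everywhere.
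\end{proof}

\subsection{The closed fibers}

\begin{theorem}\label{th.main}
Let $R$ be a Dedekind ring containing $\Q$. Let $X$ be a smooth separated $R$-scheme of finite type, with geometrically connected fibers and a section.
\begin{itemize}
\item[(i)] Let $s$ be a closed point such that $X_s$ is proper. Then every stratified sheaf supported on $X_s$ is a quotient of a stratified bundle on $X$, and $\pi(X_s)\to\pi(X/S)_s$ is an isomorphism.
\item[(ii)] If $X$ is proper over $S$, every stratified sheaf is a quotient of a stratified bundle. Thus $\str(X/S)$ is Tannakian over $R$, and $\str(X/S)\simeq\repf(\pi(X/S))$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\widehat R=k[[\varpi]]$ be the completion of $R$ at $s$. By \cite[5.5.1]{EGA}, the proper fiber $X_s$ lies in an open and closed subscheme of $X_{\widehat R}$ which is proper over $\widehat R$. As $X_{\widehat R}$ is connected, it is proper. Hence so is $X_K$.

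Let $E$ be a stratified sheaf on $X\otimes R_n$, and let $W$ be the flat bundle with $R_n$-action attached to it by \eqref{eq.crystal}. The objects $W\otimes_kR_m$ define a compatible system of stratified bundles $W_m$ on the schemes $X\otimes R_m$. The action map $W\otimes_kR_n\to W$ gives a surjection $W_n\to E$. By Grothendieck's existence theorem, the $W_m$ come from a stratified bundle on $X_{\widehat R}$. The connection algebraizes because it is a linear splitting of the first jet sequence.

The ring $R$ is excellent, being a Dedekind ring of characteristic zero. Isomorphism classes of bundles with integrable connection form a functor on $R$-algebras which is locally of finite presentation. By Artin approximation \cite[Thm.~1.12]{Ar}, $W_n$ therefore extends over the henselization of $R$ at $s$. So there is a finite extension $R_1$ of $R$, again a Dedekind ring, with a prime $\mathfrak p$ over $s$ such that $R_1/\mathfrak p^n=R_n$, and $W_n$ extends over a Zariski neighborhood of $\mathfrak p$.

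Apply Theorem \ref{th.approx} over $R_1$ with $I=\mathfrak p^n$. We get a stratified bundle $V'$ on $X_{R'}$, with $R'$ finite and flat over $R_1$, which surjects onto $W_n\otimes_{R_1}R'$. The latter is a non-empty direct sum of copies of $W_n$, since $R'/\mathfrak p^nR'$ is free over $R_n$. The direct image of $V'$ on $X$ is thus a stratified bundle which surjects onto $E$. The assertion on fundamental groups follows from \ref{s.DH}.

(ii) A torsion stratified sheaf is a direct sum of sheaves supported on single fibers. Apply (i), Lemma \ref{l.torsion} and \ref{s.DH}(ii).
\end{proof}

\subsubsection{}
The case $n=1$ of this proof shows that every flat bundle on a proper fiber $X_s$ becomes, after a finite extension of $R$, a fiber of a stratified bundle on all of $X$; compare \cite[5.1.7]{DH}. The extension cannot be avoided. A non-isotrivial elliptic curve over a complex affine curve has a countable Mordell--Weil group, so most line bundles of degree zero on a fiber do not extend.

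\subsection{The generic fiber}

\begin{theorem}\label{th.generic}
Assume that $R\supset\Q$ and that $X_K$ is proper. The homomorphism $\pi(X_K)\to\pi(X/S)_K$ is faithfully flat. It is an isomorphism if and only if $X_{\overline K}$ has only finitely many semisimple flat bundles of each rank, up to isomorphism.
\end{theorem}

\begin{proof}
By \ref{s.DH}(iii) and Lemma \ref{l.extend}, the representations of $\pi(X/S)_K$ are the flat bundles with good reduction everywhere. They are closed under subobjects, which gives faithful flatness \cite[2.21]{DM}. It remains to decide when all flat bundles have good reduction everywhere. A flat bundle over a finite extension $K'$ is a direct summand of the base change of its direct image on $X_K$. So this question may be asked over $\overline K$. Choose $Y$ as in the proof of Theorem \ref{th.approx}.

Suppose that $M_\dR$ is finite. Then the lines of Proposition \ref{pr.lines} are constant, so $q(z)=c(\delta)$ for all $\delta$. By Theorem \ref{th.hodge}, $z$ is good at every place.

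Suppose that $\dim M_\dR>0$. Then there is a polystable Higgs bundle $z_0\in N(\overline K)$ whose Higgs field $\theta$ is not nilpotent. Otherwise the fiber of $M$ over $\lambda=0$ would be proper, by properness of the Hitchin map. But over $\C$ this fiber is homeomorphic to the character variety, which is affine of positive dimension \cite{Si2}.

Fix a place, a chart, and an index $i$ such that $\theta_i=\theta(\partial_i)$ is not nilpotent. Rescale $\theta$ so that the least Gauss valuation of an eigenvalue of $\theta_i$ is zero. Then $\theta_i$ preserves a lattice, and its reduction on this lattice is not nilpotent. By Lemma \ref{l.product}, there is a curve in $N$ through $z_0$ on which $\lambda$ is not constant. Take a point $(\lambda,\nabla)$ of this curve close to $z_0$, with $\lambda\neq0$ of positive valuation. By the proof of Lemma \ref{l.open}, $\nabla_i$ preserves a lattice and has the same reduction as $\theta_i$. Hence $\nabla_i^ne$ does not tend to zero for some vector $e$. If the connection $\lambda^{-1}\nabla$ had good reduction, then $\nabla_i^ne=\lambda^n(\lambda^{-1}\nabla_i)^ne$ would tend to zero. So it does not have good reduction.
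\end{proof}

\section{Failure of base change}\label{S5}

In each of the following examples \eqref{eq.bc} is not an isomorphism. By \ref{s.DH}, the category $\str(X/S)$ is then not Tannakian.

\subsection{A non-proper fiber}

\begin{example}
Let $R=\C[t]$, and let $X\subset\A^3_R$ be defined by $xy=1+tz$. Then $X_t\simeq\A^2$ for $t\ne0$, and $X_0=\Gm\times\A^1$. The loop $(e^{i\vartheta},e^{-i\vartheta},0)$ lies in every fiber. The monodromy of a stratified bundle on $X$ along this loop is trivial for $t\neq0$, hence also for $t=0$ by continuity. So the connection $d+dx/2x$ on $X_0$ is not a quotient of a stratified bundle on $X$.
\end{example}

\subsection{Elliptic curves in mixed and positive characteristic}

\subsubsection{}\label{s.ell}
Let $E/R$ be an elliptic curve, where $R$ is excellent with perfect residue fields, and let $V$ be a stratified bundle on $E$. Over $\overline K$ it is a successive extension of stratified line bundles. In characteristic zero this holds because the topological fundamental group is abelian; for positive characteristic see \cite{dS1}. The filtration is defined over a finite extension $K'$. By \ref{s.DH}(i), its saturation on $E_{R'}$ has stratified line bundles $L_j$ as graded pieces.

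Therefore every simple subquotient of a geometric closed fiber of $V$ is a fiber of some $L_j$. Moreover, if $L_j^{\otimes m}$ is trivial on the generic fiber, then it is trivial over each local ring of $R'$, as one sees by rescaling a horizontal generator.

\begin{proposition}
Let $E$ be an elliptic curve over $\Z[1/N]$. Then \eqref{eq.bc} is not an isomorphism at any closed point $s$.
\end{proposition}

\begin{proof}
By \cite{El} there is a prime $\ell\nmid N$ of supersingular reduction which is different from the characteristic of $s$. The stratified bundle $[\ell]_*\O_{E_s}$ has geometric summands of rank one and order $\ell$. By \ref{s.ell}, it suffices to show that for every stratified line bundle $L$ on $E_{R'}$, the order of $L_{K'}$ is finite and prime to $\ell$.

The stratification forces all $p$-curvatures of $L$ to vanish, cf. \cite{EK}. So $L_{K'}$ has finite order, by the rank one case of Grothendieck's conjecture \cite[Thm.~8.1]{CC}. Suppose, after taking a power, that this order is $\ell$. Let $O$ be the localization of $R'$ at a prime over $\ell$, with uniformizer $\varpi$. The pull-back $[\ell]^*L$ has trivial monodromy, so it has a horizontal generator $e$ on $E_O$.

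Let $p_1,p_2$ be the projections of the fiber product of $[\ell]:E_O\to E_O$ with itself. The closed fiber of $E[\ell]$ is connected, so modulo $\varpi^n$ the two projections are infinitesimally close. The stratification thus gives an isomorphism $p_1^*[\ell]^*L\simeq p_2^*[\ell]^*L$ modulo $\varpi^n$, which takes $p_1^*e$ to $p_2^*e$. Since $[\ell]p_1=[\ell]p_2$, this is the tautological isomorphism. Hence $p_1^*e-p_2^*e$ is divisible by every power of $\varpi$, and vanishes by properness. So $e$ descends to a generator of $L$. It is horizontal on the generic fiber, where $[\ell]$ is \'etale. This contradicts the assumption that $L_{K'}$ has order $\ell$.
\end{proof}

The last example shows that completeness is essential in positive characteristic, in contrast with Theorem \ref{th.main}. The height argument is that of Hindry and Silverman \cite{HS}; see also \cite{Gh}.

\begin{proposition}
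Let $R$ be the local ring at a closed point of a smooth curve over an algebraically closed field $k$ of characteristic $p$. Let $E/R$ be an elliptic curve with $j(E)\notin k$ and ordinary closed fiber $E_s$. Then \eqref{eq.bc} is not an isomorphism.
\end{proposition}

\begin{proof}
By Frobenius descent \cite[\S1]{Gi}, isomorphism classes of stratified line bundles on an elliptic curve over a field of characteristic $p$ correspond to sequences of rational points $P_n$ of the Frobenius twists $E^{(p^n)}$, such that the Verschiebung sends $P_{n+1}$ to $P_n$. As $E_s$ is ordinary, it has such a sequence with $P_n$ of order $p^n$. This is a stratified line bundle of infinite order. By \ref{s.ell}, it suffices to show that every such sequence over a finite extension $K'$ of $K$ has finite order.

Enlarge $K'$ so that $E$ is semistable over the complete curve with function field $K'$. It has $b\ge1$ places of multiplicative reduction. These are also the bad places of $E^{(p^n)}$, whose discriminant has order $d_v\geq p^n$ at each of them. For a non-zero $K'$-point $Q$ of $E^{(p^n)}$, the local N\'eron height is non-negative at good places. At a bad place $v$ it is at least $\frac12B_2(\alpha_v(Q))d_v$, where $\alpha_v$ is a homomorphism to $\mathbb R/\Z$ and $B_2(\alpha)=\alpha^2-\alpha+\frac16$ on $[0,1]$; see \cite[VI.4]{Sil}.

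By the pigeonhole principle there is $m$ with $1\le m\le6^b$ such that every $\alpha_v(mP_n)$ is within $1/6$ of zero. Then $B_2(\alpha_v(mP_n))\ge1/36$. The Verschiebung has degree $p$, so if $mP_n\ne0$, the canonical heights satisfy
\[
p^n/72\le\hat h(mP_n)=m^2p^{-n}\hat h(P_0).
\]
This is impossible for large $n$. Hence $(6^b)!$ kills $P_n$ for all large $n$, and so for all $n$.
\end{proof}

\begin{questions}
Is $\str(X/S)$ Tannakian for every smooth proper scheme over a complete discrete valuation ring of mixed characteristic with perfect residue field? For $X$ smooth and proper over a Noetherian $\Q$-algebra of any dimension, is $\str(X/S)$ the representation category of a flat affine group scheme?
\end{questions}

\begin{thebibliography}{HdS2}

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

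\bibitem[BNY]{BNY} G. Binyamini, D. Novikov and S. Yakovenko, \emph{On the number of zeros of Abelian integrals}, Invent. Math. 181 (2010).

\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985.

\bibitem[CW]{CW} B. Collier and R. Wentworth, \emph{Conformal limits and the Bia\l ynicki-Birula stratification of the space of $\lambda$-connections}, Adv. Math. 350 (2019).

\bibitem[De]{De} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[dS1]{dS1} J. P. dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra 317 (2007).

\bibitem[dS2]{dS2} J. P. dos Santos, \emph{The behaviour of the differential Galois group on the generic and special fibres: a Tannakian approach}, J. reine angew. Math. 637 (2009).

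\bibitem[DH]{DH} N. D. Duong and P. H. Hai, \emph{Tannakian duality over Dedekind rings and applications}, Math. Z. 288 (2018).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[El]{El} N. Elkies, \emph{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$}, Invent. Math. 89 (1987).

\bibitem[EK]{EK} H. Esnault and M. Kisin, \emph{$D$-modules and finite monodromy}, Selecta Math. 24 (2018).

\bibitem[Gh]{Gh} D. Ghioca, \emph{Elliptic curves over the perfect closure of a function field}, Canad. Math. Bull. 53 (2010).

\bibitem[Gi]{Gi} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa 2 (1975).

\bibitem[GM]{GM} W. Goldman and J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

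\bibitem[HdS1]{HdS1} P. H. Hai and J. P. dos Santos, \emph{On the structure of affine flat group schemes over discrete valuation rings, II}, arXiv:1802.06377.

\bibitem[HdS2]{HdS2} P. H. Hai and J. P. dos Santos, \emph{Regular-singular connections on relative complex schemes}, arXiv:2002.06629.

\bibitem[HS]{HS} M. Hindry and J. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Ro]{Ro} A. Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[SR]{SR} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\bibitem[SS]{SS} C. Sabbah and C. Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sil]{Sil} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

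\bibitem[Si1]{Si1} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Si2]{Si2} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79, 80 (1994).

\bibitem[Si3]{Si3} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2, 1997; alg-geom/9604005.

\bibitem[Si4]{Si4} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, arXiv:0812.3472.

\end{thebibliography}

\end{document}
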